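\documentclass[11pt]{amsart}

\usepackage[margin=25mm]{geometry}
\usepackage{amsmath,amssymb}
\usepackage{hyperref}
\numberwithin{equation}{section}

\newcommand{\HH}{\mathbb{H}}
\newcommand{\RR}{\mathbb{R}}
\DeclareMathOperator{\fl}{flat}
\DeclareMathOperator{\hyp}{hyp}
\DeclareMathOperator{\lio}{Lio}
\DeclareMathOperator{\Mod}{Mod}
\DeclareMathOperator{\diam}{diam}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\begin{document}
\title{Linear progress in fibres by counting}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Gadre and Hensel proved that a typical geodesic ray in the fibre makes linear progress in the total space for hyperbolic extensions of surface groups, for the bundle over a Teichm\"uller disk, and for the Birman exact sequence. We give short proofs of all three results. The two statements about groups follow from the Borel--Cantelli lemma. They hold in any finitely generated ambient group, with an explicit speed. The statement about Teichm\"uller disks follows by projecting a path in the total space to the ray and applying the ergodic theorem.
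\end{abstract}

\maketitle

\section{Introduction}

The purpose of this article is to give short proofs of the linear progress theorems of Gadre and Hensel \cite{GH}.

\smallskip
A surface subgroup of a finitely generated group may be badly distorted, so that some of its geodesic rays leave the identity very slowly in the ambient metric. Gadre and Hensel showed, in three settings, that such rays are exceptional for the Lebesgue measure on the circle at infinity.

\smallskip
Throughout, $\Sigma$ is a closed orientable surface of genus at least $2$. Geodesics $t\mapsto\gamma_t$ in $\HH^2$ have unit speed, and \emph{almost every ray} refers to the Lebesgue measure on endpoints. When $\HH^2$ is mapped to a metric space $(Y,d)$, a ray \emph{makes linear progress with speed at least $c$} in $Y$ if its image satisfies
\[
\liminf_{T\to\infty}\frac{d(\gamma_0,\gamma_T)}{T}\geqslant c .
\]
For a group $\Gamma$ with a finite generating set, we write $|\cdot|_\Gamma$ for the word norm and
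\[
h(\Gamma)=\lim_{r\to\infty}\frac1r\log\#\{a\in\Gamma : |a|_\Gamma\leqslant r\}
\]
for the growth rate. It is always finite, and it is positive if $\Gamma$ contains $\pi_1(\Sigma)$.

\begin{theorem}\label{t.extension}
Let $\Gamma$ be a finitely generated group containing $\pi_1(\Sigma)$, for instance a hyperbolic extension
\[ 1\to\pi_1(\Sigma)\to\Gamma\to Q\to 1 . \]
Identify $\HH^2$ with $\pi_1(\Sigma)$ by any quasi-isometry. Then almost every ray makes linear progress in $\Gamma$ with speed at least $1/h(\Gamma)$.
\end{theorem}

This contains \cite[Theorem 1.1]{GH}, with a constant that depends only on the word metric of $\Gamma$. Remark~\ref{r.word} restates the result for word geodesics. For the fibre of a closed hyperbolic $3$--manifold, the same argument gives speed at least $1/2$ in $\HH^3$, whatever the manifold (Theorem~\ref{t.manifold}).

\smallskip
For the second setting, let $q$ be a non-zero holomorphic quadratic differential on $\Sigma$, and let $D_q$ be its Teichm\"uller disk. The universal covers of the flat surfaces in the $SL(2,\RR)$--orbit of $q$ form a bundle $E\to D_q$, whose metric we recall in Section~\ref{s.flat}. As in \cite[Section 6]{GH}, the fibre and its identification with $\HH^2$ are fixed in advance.

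\begin{theorem}\label{t.disk}
Identify a fibre of $E$ with $\HH^2$ using any hyperbolic metric on $\Sigma$. Then there is $c>0$ such that almost every ray in this fibre makes linear progress in $E$ with speed at least $c$.
\end{theorem}

The third setting is the point-pushing subgroup of a mapping class group.

\begin{theorem}\label{t.birman}
Identify $\HH^2$, by any quasi-isometry, with the kernel in the Birman exact sequence
\[ 1\to\pi_1(\Sigma,p)\to\Mod(\Sigma-p)\to\Mod(\Sigma)\to1 . \]
Then almost every ray makes linear progress in $\Mod(\Sigma-p)$ with speed at least $1/h(\Mod(\Sigma-p))$.
\end{theorem}

These are Theorems 1.2 and 1.3 of \cite{GH}, the latter now with an explicit constant.

\subsection*{Proof Strategy}
The proof in \cite{GH} constructs nested shadows in the fibre and spreads them over the total space with the ladders of Mitra \cite{Mit}. It then shows that the resulting sets are quasi-convex or undistorted, and finds, separately in each setting, segments that force them apart. We need no shadows or ladders, and no information about geodesics in the total space.

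\smallskip
For groups, the argument is a first moment bound. At time $n$, a random ray is near a given group element with probability $O(e^{-n})$. Only about $e^{hcn}$ elements have ambient norm at most $cn$, where $h=h(\Gamma)$. If $hc<1$, the resulting probabilities are summable.

\smallskip
Comparing growth rates in this way is a known idea. Kaimanovich, Kapovich and Schupp \cite[Theorem A]{KKS} used random walks to prove positive speed for typical rays in a free group, under any homomorphism to a finitely generated group with non-amenable image. For two word metrics on one hyperbolic group, Tanaka \cite{Tan2} notes that counting bounds the mean distortion from below by the ratio of the growth rates; see also \cite[Theorem 1.2]{CT}. Our observation is that this count already proves the theorems of \cite{GH} on groups and $3$--manifolds.

\smallskip
In $E$, the orbits of $\pi_1(\Sigma)$ can grow doubly exponentially (Remark~\ref{r.growth}), so we count something else. We define a \emph{width} for pairs of points in the fibre. A path of length less than $n$ in $E$ gives a chain of $n$ steps of bounded width in the fibre. When we project the chain to the ray, no step can jump over a wide segment. Hence $n$ controls the number of disjoint wide segments, and by ergodicity this number grows linearly.

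\smallskip
Two ingredients here come from \cite{GH}: the use of ergodicity, and the fact that an area-preserving affine map cannot collapse a horizontal and a vertical segment at the same time. Bounding a distance by counting a pattern that single steps cannot contain is familiar from counting quasimorphisms; compare Calegari \cite{Cal}.

\subsection*{Other sampling methods}
Gadre and Hensel also consider rays sampled by the hitting measure of a random walk on $\pi_1(\Sigma)$. The first moment bound controls the Hausdorff dimension of the set of slow rays, so it applies to these measures too. See Remark~\ref{r.walks}.

\section{Linear progress in groups and in fibered 3-manifolds}\label{s.groups}

All the results of this section come from one lemma.

\begin{lemma}\label{l.count}
Let $F\colon\HH^2\to[0,\infty)$ be a function and let $h,C,\Delta>0$. Suppose that for every $r\geqslant0$ the set $\{F\leqslant r\}$ is covered by at most $Ce^{hr}$ sets of diameter at most $\Delta$. Then, for every $o\in\HH^2$, almost every ray $\gamma$ from $o$ satisfies
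\[ \liminf_{t\to\infty}\frac{F(\gamma_t)}{t}\geqslant\frac1h . \]
\end{lemma}

\begin{proof}
Fix $0<c<1/h$. For an integer $n\geqslant1$, let $Z_n$ be the set of directions at $o$ whose ray satisfies $F(\gamma_t)\leqslant ct$ for some $t\in[n-1,n]$. During this time interval, such a ray meets one of the at most $Ce^{hcn}$ sets that cover $\{F\leqslant cn\}$.

\smallskip
If $\gamma$ and $\gamma'$ meet the same set during $[n-1,n]$, then $d_{\hyp}(\gamma_n,\gamma'_n)\leqslant\Delta+2$. The angle $\theta\in[0,\pi]$ between them therefore satisfies
\[
\sinh(n)\sin(\theta/2)=\sinh\bigl(d_{\hyp}(\gamma_n,\gamma_n')/2\bigr)\leqslant\sinh(\Delta/2+1).
\]
So $Z_n$ is covered by at most $Ce^{hcn}$ arcs of length $O(e^{-n})$. As $\sum_n e^{(hc-1)n}<\infty$, the Borel--Cantelli lemma shows that almost every direction lies in only finitely many $Z_n$. For such a direction, $F(\gamma_t)>ct$ for all large $t$. Now let $c$ increase to $1/h$ along a sequence.
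\end{proof}

\begin{proof}[Proof of Theorems~\ref{t.extension} and~\ref{t.birman}]
Let $\phi\colon\HH^2\to\pi_1(\Sigma)$ be the quasi-isometry, and put $F(x)=|\phi(x)|_\Gamma$. The set $\{F\leqslant r\}$ is the union of the sets $\phi^{-1}(a)$ with $|a|_\Gamma\leqslant r$, and these have uniformly bounded diameter. So Lemma~\ref{l.count} applies with every $h>h(\Gamma)$, which proves Theorem~\ref{t.extension}. Theorem~\ref{t.birman} is a special case, since $\Mod(\Sigma-p)$ is finitely generated \cite[Chapter 4]{FM}.
\end{proof}

The lemma also gives the $3$--manifold theorem of \cite[Section 2]{GH}, with a universal constant. Fix a hyperbolic metric on $\Sigma$, and let $\mu_{\lio}$ be the Liouville probability measure on $T^1\Sigma$.

\begin{theorem}\label{t.manifold}
Let $M$ be a closed hyperbolic $3$--manifold fibering over the circle with fibre $\Sigma$, and let $\iota\colon\HH^2\to\HH^3$ be a lift of the inclusion of a fibre. For $\mu_{\lio}$--almost every $v$, the lifts of the ray with initial vector $v$ make linear progress in $\HH^3$ with speed at least $1/2$.
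\end{theorem}

\begin{proof}
Fix $y\in\HH^3$ and put $F(x)=d_{\HH^3}(y,\iota(x))$. Let $P\subset\HH^2$ be a compact fundamental domain for $\pi_1(\Sigma)$. If a translate $aP$ meets $\{F\leqslant r\}$, then $d_{\HH^3}(y,ay)\leqslant r+\max_P F$, because $\iota$ is equivariant. There are $O(e^{2r})$ such elements $a$: the balls of some fixed small radius about the points $ay$ are disjoint, and a ball of radius $r$ in $\HH^3$ has volume $O(e^{2r})$. Apply Lemma~\ref{l.count} with $h=2$ at every base-point, and use Fubini's theorem.
\end{proof}

\begin{remark}\label{r.word}
Theorems~\ref{t.extension} and~\ref{t.birman} also hold for word geodesics. Let $K$ be the multiplicative constant of $\phi$, and let $(w_n)$ be a word geodesic ray in $\pi_1(\Sigma)$ with the same endpoint as $\phi\circ\gamma$. These two rays are at finite Hausdorff distance \cite[III.H.3.1]{BH}, so there are times $t_n$ with $w_n$ at bounded distance from $\phi(\gamma_{t_n})$. Then $n\leqslant Kt_n+O(1)$ and $|w_n|_\Gamma\geqslant|\phi(\gamma_{t_n})|_\Gamma-O(1)$. For almost every endpoint we conclude that $\liminf_n |w_n|_\Gamma/n\geqslant 1/(Kh(\Gamma))$.
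\end{remark}

\begin{remark}\label{r.walks}
The covers of the sets $Z_n$ show that the directions with $\liminf_t F(\gamma_t)/t<c$ form a set of Hausdorff dimension at most $hc$. Let $\nu$ be the hitting measure of a non-elementary random walk on $\pi_1(\Sigma)$ with finite first moment. By \cite[Corollary 1.4]{Tan1}, there is $\delta>0$ such that $\log\nu(B(\xi,r))/\log r\to\delta$ as $r\to0$, for $\nu$--almost every $\xi$. Hence $\nu$ vanishes on sets of dimension less than $\delta$. The results of this section thus hold for $\nu$--almost every ray, with all speeds multiplied by $\delta$.
\end{remark}

\section{Flat geometry}\label{s.flat}

We turn to Theorem~\ref{t.disk}. After replacing $q$ by another point of its orbit, we may assume that the chosen fibre is the one over $q$.

\smallskip
For $A\in SL(2,\RR)$, let $d_A$ be the flat metric of $Aq$ on the universal cover $\widetilde\Sigma$, and let $ds_A$ be its length element. We write $d_{\fl}$ for the metric of $q$ itself. These metrics are CAT(0). Their geodesics are the paths that are straight away from the zeros of $q$ and make angles of at least $\pi$ on both sides at each zero. Affine maps preserve these conditions, so all the metrics $d_A$ have the same geodesic $[x,y]$ between two given points. See \cite[Section 2]{DDLS} for these standard facts.

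\smallskip
With $\|\cdot\|$ denoting the operator norm, we have
\begin{equation}\label{e.compare}
ds_A\leqslant\|AB^{-1}\|\,ds_B .
\end{equation}
The Teichm\"uller distance between points $[A]$ and $[B]$ of $D_q=SO(2)\backslash SL(2,\RR)$ is $\log\|AB^{-1}\|$; let $ds_D$ be its length element. The bundle is $E=D_q\times\widetilde\Sigma$. Its metric $d_E$ is the path metric with length element $(ds_D^2+ds_A^2)^{1/2}$ over $[A]$, as in \cite{DDLS,GH}. Rescaling $ds_D$ would affect only the value of $c$. We identify $\widetilde\Sigma$ with the fibre over $q$, where $d_E\leqslant d_{\fl}$.

\begin{definition}
The \emph{width} of a pair of points $x,y\in\widetilde\Sigma$ is
\[
W(x,y)=\inf_{A\in SL(2,\RR)}\frac{d_A(x,y)}{\|A\|}.
\]
\end{definition}

\begin{lemma}\label{l.width}
The width is invariant under $\pi_1(\Sigma)$ and has the following properties.
\begin{enumerate}
\item $|W(x,y)-W(x',y')|\leqslant d_{\fl}(x,x')+d_{\fl}(y,y')$ for all $x,y,x',y'$.
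\item If $x',y'\in[x,y]$, then $W(x',y')\leqslant W(x,y)$.
\item $W$ is unbounded.
\end{enumerate}
\end{lemma}

\begin{proof}
Each $d_A/\|A\|$ is an invariant metric which is at most $d_{\fl}$, by \eqref{e.compare}, and which has $[x,y]$ as a geodesic. So each of them satisfies (1) and (2), and these properties pass to the infimum.

\smallskip
For (3), take a zero of $q$ in $\widetilde\Sigma$. One exists as the genus is at least $2$, and its cone angle is at least $3\pi$. From it, draw a horizontal and a vertical segment, each of length $N$, making an angle of $3\pi/2$ on one side and hence at least $3\pi/2$ on the other. If a segment runs into a zero, continue it with angle exactly $\pi$ on its left, so that it stays horizontal or vertical. The union of the two segments is a geodesic $[x,y]$. If $e_1,e_2$ is the standard basis of $\RR^2$, then for every $A$
\[
d_A(x,y)=N\bigl(|Ae_1|+|Ae_2|\bigr)\geqslant N\|A\| .
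\]
Thus $W(x,y)\geqslant N$.
\end{proof}

The next lemma is our only source of lower bounds for $d_E$.

\begin{lemma}\label{l.chain}
Let $x,y\in\widetilde\Sigma$ and $n=\lfloor d_E(x,y)\rfloor+1$. There are points $x=x_0,x_1,\dots,x_n=y$ in $\widetilde\Sigma$ with $W(x_{i-1},x_i)\leqslant3$ for $1\leqslant i\leqslant n$.
\end{lemma}

\begin{proof}
Join $x$ to $y$ by a path in $E$ of length less than $n$. Cut it at points $([A_i],x_i)$ into $n$ arcs of length at most $1$. The $i$-th arc lies over the unit ball about $[A_i]$, and $ds_{A_i}\leqslant e\cdot ds_B$ for every $[B]$ in this ball, by \eqref{e.compare}. So the $\widetilde\Sigma$--coordinate of the arc is a path from $x_{i-1}$ to $x_i$ of $d_{A_i}$--length at most $e<3$. Since $\|A_i\|\geqslant1$, the lemma follows.
\end{proof}

\section{Hyperbolic geometry}\label{s.hyp}

We now identify $\widetilde\Sigma$ with $\HH^2$ using the given hyperbolic metric on $\Sigma$. The metrics $d_{\fl}$ and $d_{\hyp}$ are quasi-isometric because $\Sigma$ is compact. By the Morse lemma \cite[III.H.1.7]{BH}, the flat and the hyperbolic geodesic between any two points are within Hausdorff distance $R_0$ for $d_{\hyp}$, where $R_0$ is independent of the points. Choose $R$ so that $d_{\hyp}(x,y)\leqslant R_0+1$ implies $d_{\fl}(x,y)\leqslant R$.

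\smallskip
Given a bi-infinite hyperbolic geodesic $\gamma$, let $\tau(x)\in\RR$ be the time at which $\gamma$ is closest to $x$ in the hyperbolic metric.

\begin{lemma}\label{l.project}
If $\tau(x)\leqslant s-1$ and $\tau(y)\geqslant s+1$, then the flat geodesic $[x,y]$ passes within flat distance $R$ of $\gamma_s$.
\end{lemma}

\begin{proof}
It suffices to show that the hyperbolic geodesic from $x$ to $y$ passes within hyperbolic distance $1$ of $\gamma_s$. Use the Klein model, with $\gamma_{s+t}=(\tanh t,0)$. The level sets of $\tau$ are the vertical chords, so the first coordinates of $x$ and $y$ are at most $-\tanh1$ and at least $\tanh1$ respectively. Their second coordinates then have modulus at most $1/\cosh1<\tanh1$. Hence the chord from $x$ to $y$ crosses the vertical diameter within Euclidean distance $\tanh1$ of the origin, which is hyperbolic distance $1$.
\end{proof}

By Lemma~\ref{l.width}(3), some pair of points has width greater than $2R+3$. Let $\ell$ be the hyperbolic distance between them. For $v\in T^1\Sigma$, let $\gamma^v$ be a lift of the geodesic with initial vector $v$, and set
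\[
\Lambda=\{v\in T^1\Sigma : W(\gamma^v_0,\gamma^v_\ell)>2R+3\}.
\]
Since $W$ is invariant and continuous, $\Lambda$ is well defined and open. It is non-empty by the choice of $\ell$, so $\mu_{\lio}(\Lambda)>0$. We write $\chi_\Lambda$ for its characteristic function and $g_s$ for the geodesic flow.

\begin{lemma}\label{l.visits}
For every $v\in T^1\Sigma$ and $T\geqslant\ell+2$, the geodesic $\gamma=\gamma^v$ satisfies
\[
\int_1^{T-\ell-1}\chi_\Lambda(g_sv)\,ds\leqslant(\ell+2)\,d_E(\gamma_0,\gamma_T).
\]
\end{lemma}

\begin{proof}
Let $x_0,\dots,x_n$ be the chain from $\gamma_0$ to $\gamma_T$ given by Lemma~\ref{l.chain}, and put $t_i=\tau(x_i)$. Thus $t_0=0$ and $t_n=T$. Suppose that $s\in[1,T-\ell-1]$ and $g_sv\in\Lambda$. Let $i$ be the first index with $t_i\geqslant s+\ell+1$, so that $1\leqslant i\leqslant n$.

\smallskip
We claim that $t_{i-1}>s-1$. Otherwise Lemma~\ref{l.project} gives points $x',y'\in[x_{i-1},x_i]$ within flat distance $R$ of $\gamma_s$ and $\gamma_{s+\ell}$ respectively. By Lemma~\ref{l.width},
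\[
W(\gamma_s,\gamma_{s+\ell})\leqslant W(x',y')+2R\leqslant W(x_{i-1},x_i)+2R\leqslant 2R+3,
\]
which contradicts $g_sv\in\Lambda$.

\smallskip
Hence $s-1<t_{i-1}<s+\ell+1$, and in particular $i-1\neq0$. So every such $s$ lies in one of the intervals $(t_j-\ell-1,\,t_j+1)$ with $1\leqslant j\leqslant n-1$. Each of these has length $\ell+2$, and $n-1\leqslant d_E(\gamma_0,\gamma_T)$.
\end{proof}

\section{Linear progress over a Teichm\"uller disk}\label{s.disk}

\begin{proof}[Proof of Theorem~\ref{t.disk}]
The geodesic flow of a closed hyperbolic surface is ergodic for $\mu_{\lio}$ \cite{Hop}. By Lemma~\ref{l.visits} and Birkhoff's ergodic theorem, $\mu_{\lio}$--almost every $v$ satisfies
\[
\liminf_{T\to\infty}\frac{d_E(\gamma^v_0,\gamma^v_T)}{T}\geqslant c,
\qquad\text{where } c=\frac{\mu_{\lio}(\Lambda)}{\ell+2}>0 .
\]
Two rays with the same endpoint stay at bounded distance for $d_{\hyp}$, hence also for $d_{\fl}$ and $d_E$. So the left side depends only on the endpoint. By Fubini's theorem, the inequality holds for Lebesgue almost every endpoint.
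\end{proof}

The theorem also covers identifications given by a quasi-isometry $\HH^2\to\widetilde\Sigma$ that is equivariant for a cocompact Fuchsian action of $\pi_1(\Sigma)$. Indeed, every isomorphism between closed surface groups is induced by a diffeomorphism \cite[Chapter 8]{FM}, so such a map is at bounded distance from an identification coming from a hyperbolic metric on $\Sigma$.

\begin{remark}\label{r.growth}
Lemma~\ref{l.count} does not apply to $E$ in general. Consider the L-shaped surface made of three unit squares. Its horizontal saddle connections are loops of length $1$ at the unique zero. Reduced words in them are geodesics, so two of them generate a free group of rank two. Over $\mathrm{diag}(e^{-r},e^{r})$, which is at distance $r$ from the base-point of $D_q$, these loops have length $e^{-r}$. The ball of radius $2r+1$ in $E$ about a lift of the zero therefore contains at least $2^{\lfloor e^r\rfloor}$ points of its $\pi_1(\Sigma)$--orbit.
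\end{remark}

\end{document}
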